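\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Pulsating fronts for a degenerate monostable reaction\\ in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study pulsating fronts of a monostable reaction-advection-diffusion equation in a general periodic medium, when the derivative of the reaction vanishes at the invaded state. Zeldovich and Arrhenius kinetics are the main examples. Berestycki and Hamel showed in 2002 that fronts exist exactly for the speeds $c\geq c^*$, but the known uniqueness theorems require the invaded state to be linearly unstable. We prove that in the degenerate case, too, the front is increasing and unique up to a shift for every $c\geq c^*$. Nothing is assumed about the order to which the reaction vanishes. Next, we show that the critical front decays exponentially, while the tail of each faster front obeys the averaged kinetics. Each of these faster fronts attracts all front-like data having the same tail. The proofs combine the regular super-solutions of Trofimchuk, Pinto and Trofimchuk with a Harnack estimate for the phase difference of two fronts.
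\end{abstract}

\section{Introduction and main results}

A standard model of a flame, or of a population, advancing through a periodically structured medium is the problem \cite{BH}
\begin{equation}\label{eq}
u_t=\nabla\cdot(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u)\ \ \text{in }\Omega,\qquad
\mathbf n\cdot A\nabla u=0\ \ \text{on }\partial\Omega .
\end{equation}
Here $u\in[0,1]$ is the temperature or the density, and $\mathbf n$ is the outer normal. Fix $1\leq d\leq N$ and a lattice $\Lambda=L_1\mathbb Z\times\dots\times L_d\mathbb Z\times\{0\}^{N-d}$. The word \emph{periodic} always refers to $\Lambda$. We work under the following standing assumptions, where $0<\alpha<1$.
\begin{itemize}
\item[{\bf A1.}] $\Omega\subset\R^N$ is a connected periodic open set of class $C^3$, bounded in the last $N-d$ variables. Thus $\CC:=\overline\Omega/\Lambda$ is compact and connected. Averages over $\CC$ are denoted by a bar or by $\langle\cdot\rangle$.
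\item[{\bf A2.}] $A\in C^3(\overline\Omega)$ is periodic, symmetric and positive definite. The field $q\in C^{1,\alpha}(\overline\Omega)$ is periodic, $\nabla\cdot q=0$, $q\cdot\mathbf n=0$, and $\bar q_i=0$ for $i\leq d$.
\item[{\bf A3.}] $f\in C^{1,\alpha}(\overline\Omega\times[0,1])$ is periodic in $x$ and non-negative, $f(\cdot,0)=f(\cdot,1)=0$, and $\bar f(u)>0$ for $u\in(0,1)$. For some $\rho\in(0,1)$, $f(x,\cdot)$ is non-increasing on $[1-\rho,1]$.
\end{itemize}
This setting includes the whole space, perforated domains, undulating tubes, and straight cylinders with a shear flow.

Fix a unit vector $e\in\R^d\times\{0\}$. A \emph{front} with speed $c>0$ is a classical solution $u=U(ct-x\cdot e,x)$ of (\ref{eq}) whose profile $U(s,x)\in(0,1)$ is periodic in $x$ and satisfies $U(-\infty,\cdot)=0$, $U(+\infty,\cdot)=1$ uniformly. The front is \emph{increasing} if $U_s>0$.

We are interested in the degenerate case
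\begin{equation}\label{deg}
f_u(x,0)\equiv0 .
\end{equation}
It contains the Zeldovich reaction $u^2(1-u)$, the weak Allee effects $u^p(1-u)$ with $p>1$, and the Arrhenius law $e^{-1/u}(1-u)$ of combustion theory, cf.\ \cite{AG}. The existence of fronts for these reactions has long been understood \cite{BH,BN,We}. Whether a front is determined by its speed is a different matter. As far as we know, this question has remained open in periodic media since \cite{BH}, even for the Zeldovich reaction. We answer it here for the whole class {\bf A1}--{\bf A3}.

\subsection{Previously known results}

For $\lambda\geq0$, let $k(\lambda)$ be the principal eigenvalue and $\psi_\lambda>0$, $\max\psi_\lambda=1$, the periodic eigenfunction determined by the requirement that $w=e^{-\lambda x\cdot e}\psi_\lambda$ satisfy
\[
\nabla\cdot(A\nabla w)+q\cdot\nabla w=k(\lambda)w\ \text{ in }\Omega,\qquad \mathbf n\cdot A\nabla w=0\ \text{ on }\partial\Omega .
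\]
The next proposition contains all the earlier results on fronts that our proofs use.

\begin{proposition}\label{bh}
(I) There is $c^*>0$ such that (\ref{eq}) has no front with speed $c<c^*$ and has an increasing front for each $c\geq c^*$.

(II) Replace the condition on $\bar f$ in {\bf A3} by the ignition condition: for some $\theta\in(0,1)$, $\bar f=0$ on $[0,\theta]$ and $\bar f>0$ on $(\theta,1)$. Then (\ref{eq}) has an increasing front with a positive speed.

(III) The pair $(k(\lambda),\psi_\lambda)$ is continuous in $\lambda$. For each $c>0$ there is $\mu=\mu(c)>0$ such that $k(\lambda)-c\lambda$ is negative on $(0,\mu)$, zero at $\mu$, and positive on $(\mu,\infty)$.
\end{proposition}
\begin{proof}
See \cite[Theorems 1.14 and 1.13]{BH} for (I) and (II), and \cite[Section 5]{BH} for (III). The last assertion reflects the facts that $k$ is convex, $k(0)=k'(0)=0$, and $k(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$.
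\end{proof}

Much more is known when the state $0$ is linearly unstable.

\begin{proposition}\label{nd}
Suppose that $f_u(\cdot,0)\not\equiv0$. Then every front is increasing. Uniqueness up to a shift holds, at each admissible speed, (I) if $f(x,u)\leq f_u(x,0)u$, and (II) for traveling fronts in a straight cylinder with a shear flow, when $A=I$ and $f=f(u)$.
\end{proposition}
\begin{proof}
Monotonicity is proved in \cite{Ha}, case (I) in \cite{HR}, and case (II) in \cite{BN}.
\end{proof}

The paper \cite{HR} also proves the stability of the fronts in case (I). The decay and stability of pushed critical fronts were obtained by Guo \cite{Guo}, again for a linearly unstable state. For cylinders, see also \cite{Ve}.

Under (\ref{deg}), the results known to us concern homogeneous media. For $u_t=u_{xx}+f(u)$, uniqueness can be read off the phase plane, and the stability of algebraically decaying fronts was studied in \cite{WXY}. The closest uniqueness theorem is that of Chen, Fu and Guo \cite{CFG}, which allows $f'(0)=0$ on the homogeneous one-dimensional lattice.

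\subsection{Remarks on the method and a useful relation between two fronts}

The usual proof of uniqueness first finds the leading term of each profile at $-\infty$ and then applies the sliding method \cite{BNs}. Under (\ref{deg}) this plan fails. As we shall see, $U(s+h,x)/U(s,x)\to1$ as $s\to-\infty$ whenever $c>c^*$. So the leading term does not detect shifts, and for a general $f$ no further terms are available.

We take our main tool from the work of Trofimchuk, Pinto and Trofimchuk on the Belousov--Zhabotinsky system \cite[Section 5.1]{TPT}; a related idea appears in \cite{CG}. Their \emph{regular super-solutions} deliberately decay at a rate which no front has, namely a rate strictly between the two characteristic exponents. Such a function satisfies the differential inequality with a margin, and the margin allows one to add a slowly decaying term to it. In \cite{TPT} this produces fronts, also in the Zeldovich-like critical case, although that case is excluded from the uniqueness theorem there.

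In our problem the two exponents are $0$ and $\mu(c)$. We use the same construction for a different purpose, namely to classify the tails of fronts and of their differences (Section \ref{sreg}) and to trap solutions of the Cauchy problem (Section \ref{sstab}).

The second ingredient does not depend on (\ref{deg}). Let $U,V$ be fronts with the same speed, and let $U$ be increasing. Their \emph{phase difference} $h$ is the continuous function defined by
\[
V(s,x)=U(s+h(s,x),x).
\]
Put $h^+(s)=\max_xh(s,x)$, $h^-(s)=\min_xh(s,x)$ and $\omega=h^+-h^-$.

\begin{thm}\label{phase}
{\bf A.} The function $h^+$ is non-increasing and $h^-$ is non-decreasing.

{\bf B.} There are $R,\kappa>0$ such that
\[
\omega(s+R)\leq\omega(s)-\kappa\min\{1,\omega(s)\},\qquad s\in\R .
\]
Consequently, either $h$ is constant or $\omega(s)\to+\infty$ as $s\to-\infty$.
\end{thm}

Part {\bf B} adapts the classical derivation of oscillation decay from Harnack's inequality. Arguments of this kind were used for the stability of bistable and ignition fronts in \cite{Ch,MNRR} and for exponential separation in \cite{HPS}. Here the decay is in the variable $s$, not in time.

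\subsection{Main results: uniqueness and shape of the fronts}

\begin{thm}\label{uniq}
Assume (\ref{deg}). For each $c\geq c^*$, any two fronts with speed $c$ differ by a shift in $s$. In particular, every front is increasing.
\end{thm}

Uniqueness allows us to describe the tails of all fronts.

\begin{thm}\label{tails}
Assume (\ref{deg}), and let $U$ be the front with speed $c$. The following relations hold as $s\to-\infty$, uniformly in $x$.

(i) If $c=c^*$ and $\mu=\mu(c^*)$, then $U(s,x)\sim Be^{\mu s}\psi_\mu(x)$ for some $B>0$.

(ii) If $c>c^*$, then $e^{-\varepsilon s}U_s(s,x)\to\infty$ for each $\varepsilon>0$, and
\begin{equation}\label{slow}
U(s,x)\sim\bar U(s),\qquad cU_s(s,x)\sim\bar f(\bar U(s)),\qquad
\int_{\bar U(s)}^{1/2}\frac{du}{\bar f(u)}\sim\frac{|s|}{c}.
\end{equation}
\end{thm}

Thus, at a given speed $c>c^*$, the leading term of the tail does not depend on the diffusion matrix or on the flow.

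\subsection{Main results: stability of the non-critical fronts}

\begin{thm}\label{stab}
Assume (\ref{deg}), and let $U$ be the front with speed $c>c^*$. Let $u$ solve (\ref{eq}) for $t>0$, with a continuous datum $u_0:\overline\Omega\to[0,1]$ such that $\liminf_{x\cdot e\to-\infty}u_0(x)>0$ and
\begin{equation}\label{data}
u_0(x)-U(-x\cdot e,x)=o\big(U_s(-x\cdot e,x)\big)\quad\text{as }x\cdot e\to+\infty .
\end{equation}
Then $\sup_{x\in\overline\Omega}|u(t,x)-U(ct-x\cdot e,x)|\to0$ as $t\to+\infty$.
\end{thm}

The perturbation need not be small or periodic, and the state $1$ need not be linearly stable. The symbol $o$ in (\ref{data}) cannot be replaced by $O$, as the shifts of $U$ show. We do not study the stability of the critical front.

\medskip
\noindent{\bf Example.} Let $b\geq0$, $b\not\equiv0$, be smooth and periodic. Table \ref{tab} shows what (\ref{slow}) and (\ref{data}) give for two classical kinetics.

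\begin{table}[h]
\caption{Tails and admissible perturbations for $c>c^*$, as $s\to-\infty$}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$f(x,u)$ & $U(s,x)\sim$ & right-hand side of (\ref{data}), $s=-x\cdot e$\\
\hline
$b(x)u^p(1-u)$, $p>1$ & $\big(c/((p-1)\bar b|s|)\big)^{1/(p-1)}$ & $o\big(|s|^{-p/(p-1)}\big)$\\
$b(x)e^{-1/u}(1-u)$ & $1/\ln|s|$ & $o\big(|s|^{-1}(\ln|s|)^{-2}\big)$\\
\hline
\end{tabular}
\end{center}
\end{table}

Theorem \ref{phase} is proved in Section \ref{sphase}. Section \ref{sreg} introduces the regular super-solutions and applies them to linear equations. Theorems \ref{uniq}, \ref{tails} and \ref{stab} are then proved in Sections \ref{suniq}, \ref{stails} and \ref{sstab}.

\section{Proof of Theorem \ref{phase}}\label{sphase}

In the variables $s=ct-x\cdot e$ and $x$, problem (\ref{eq}) reads
\begin{equation}\label{prof}
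\LL_cU+f(x,U)=0,\qquad \LL_c:=D\cdot(AD)+q\cdot D-c\,\partial_s,\quad D:=\nabla_x-e\,\partial_s,
\end{equation}
with $\mathbf n\cdot ADU=0$ on $\partial\Omega$. All functions to which we apply $\LL=\LL_c$ satisfy this boundary condition. They are periodic in $x$ unless we say otherwise. The set $\{s\}\times\overline\Omega$ is called the \emph{slice} $s$.

If $U$ solves (\ref{prof}), then $U$, $1-U$, $U_s$, and the difference of $U$ and any other solution satisfy linear equations
\begin{equation}\label{lin}
\LL W+a(s,x)W=0,\qquad |a|\leq\max|f_u| .
\end{equation}
In the variables $(t,x)$ the operator $\LL$ is uniformly parabolic and $D$ is the spatial gradient. Standard theory \cite{Li} therefore gives three facts. The first two do not require periodicity.

\begin{itemize}
\item[{\bf P1.}] A locally bounded family of solutions of equations (\ref{lin}) is precompact, together with the gradients $DW$, for locally uniform convergence.

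\item[{\bf P2.}] Let $W\geq0$ be continuous for $s_0\leq s<s_1$. Suppose that $\LL W+aW\leq0$, with $a$ bounded, near each zero of $W$ having $s>s_0$. If $W(s,x)=0$, then $W(\sigma,x)=0$ for all $\sigma\in[s_0,s]$. If the differential inequality is strict, there are no zeros with $s>s_0$. This follows from the strong maximum principle and Hopf's lemma.

\item[{\bf P3.}] There are $R,H>1$, depending on $c$, such that every periodic solution $W\geq0$ of (\ref{lin}) on $|s-s_0|<R$ satisfies
\[
W(s,x)\leq H\,W(s',x')\quad\text{for }s,s'\in[s_0-1,s_0+1],\ x,x'\in\CC .
\]
\end{itemize}

To check {\bf P3}, take $s_0=0$. Represent $x$ in a fixed bounded cell $Q$, and $x'$ in $Q+\ell$, where $\ell\in\Lambda$ is fixed and $\ell\cdot e\geq\operatorname{diam}Q+3$. The corresponding times then satisfy $t'-t\geq1/c$. The parabolic Harnack inequality holds up to the boundary under the conormal condition. We apply it in a fixed bounded space-time cylinder, and choose $R$ so that $|s|<R$ on this cylinder.

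We also record a consequence of {\bf P2}:
\begin{equation}\label{right}
\begin{array}{c}
\text{if $Z\leq0$ on the slice $s_1$, $\ \limsup\limits_{s\to+\infty}\sup\limits_xZ\leq0$, and $\LL Z\geq0$ wherever $Z>0$ and $s>s_1$,}\\
\text{then $Z\leq0$ for $s\geq s_1$.}
\end{array}
\end{equation}
Indeed, a positive maximum would be attained, and {\bf P2} applied to $\max Z-Z$ would carry it to the slice $s_1$.

\begin{lemma}\label{half}
Let $U$ be an increasing front. Let $V:\R\times\overline\Omega\to[0,1]$ be a solution of (\ref{prof}) with the same $c$, not necessarily periodic, such that $V(+\infty,\cdot)=1$ uniformly. If $V\leq U(\cdot+h)$ on the slice $s_0$, then $V\leq U(\cdot+h)$ for all $s\geq s_0$. The same is true with both inequalities reversed.
\end{lemma}

\begin{proof}
Suppose first that $V$ is periodic. Put $Z_\tau=V-U(\cdot+\tau)$ for $\tau\geq h$, and choose $s_1>s_0$ with $U(s_1+h,\cdot)\geq1-\rho$. By {\bf A3}, $\LL Z_\tau\geq0$ wherever $Z_\tau>0$ and $s\geq s_1$. In view of (\ref{right}), the inequality $Z_\tau\leq0$ holds for all $s\geq s_0$ as soon as it holds on the band $s_0\leq s\leq s_1$.

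By {\bf P2} applied to $1-V$, we have $\sup V<1$ on this band. Hence $Z_\tau\leq0$ there for large $\tau$. Let $\tau_*\geq h$ be the least $\tau$ with this property. If $\tau_*>h$, then $Z_{\tau_*}<0$ on the slice $s_0$, and by {\bf P2} on the whole band. We could then decrease $\tau_*$, a contradiction. So $\tau_*=h$.

For the reversed inequalities, use $Z_\tau=U(\cdot+\tau)-V$ with $\tau\leq h$, and choose $s_1$ so that $V\geq1-\rho$ for $s\geq s_1$. Now {\bf P2} gives $\inf V>0$ on the band, and we slide up from very negative $\tau$.

Finally, let $V$ be arbitrary. By {\bf P1}, the translates $V(s,x+\ell)$, $\ell\in\Lambda$, form a precompact family, and all their limits satisfy the hypotheses of the lemma. Each extremum over a band used above, including the one in the proof of (\ref{right}), is attained by one of these limits. Applying {\bf P2} to that limit, we obtain the same contradictions.
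\end{proof}

[{\bf A}] Apply Lemma \ref{half} with $h=h^+(s_0)$ and with $h=h^-(s_0)$. It gives $h^-(s_0)\leq h(s,x)\leq h^+(s_0)$ for $s\geq s_0$.

\medskip
[{\bf B}] Fix $s_0$ and $x_0$, and write $h^\pm=h^\pm(s_0)$, $\vartheta=\min\{1,h^+-h^-\}$ and $\sigma=s_0+R$. At least one of the inequalities $h(\sigma,x_0)\leq h^+-\vartheta/2$ and $h(\sigma,x_0)\geq h^-+\vartheta/2$ holds.

Suppose it is the first. Let $p$ be the minimum of $U_s$ over $|s-\sigma-h^+|\leq1$, $x\in\CC$. By {\bf P3}, $U_s\leq Hp$ on this set. The function $W=U(\cdot+h^+)-V$ is a non-negative solution of (\ref{lin}) for $s\geq s_0$, and $W(\sigma,x_0)\geq\vartheta p/2$. Set $\kappa=1/(2H^2)$. Using {\bf P3} again, we get for every $x$
\[
W(\sigma,x)\geq\frac{\vartheta p}{2H}=\kappa\vartheta Hp\geq U(\sigma+h^+,x)-U(\sigma+h^+-\kappa\vartheta,x).
\]
This means that $h^+(\sigma)\leq h^+-\kappa\vartheta$. In the second case the same argument, applied to $V-U(\cdot+h^-)$, gives $h^-(\sigma)\geq h^-+\kappa\vartheta$. Together with part {\bf A}, this proves the inequality in {\bf B}.

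The function $\omega$ is non-increasing, and the inequality shows that $\omega(-\infty)$ is either $0$ or $+\infty$. If it is $0$, then $h^+\equiv h^-$, and this function is constant by part {\bf A}. \hfill$\square$

\section{Regular super-solutions and the asymptotics of tails}\label{sreg}

Put $E_\lambda(s,x)=e^{\lambda s}\psi_\lambda(x)$, so that
\[
\LL_cE_\lambda=(k(\lambda)-c\lambda)E_\lambda .
\]
For $0<\nu<\mu=\mu(c)$, the function $E_\nu$ is a super-solution with the margin $c\nu-k(\nu)>0$. These functions are our linear regular super-solutions.

Fix $K$ such that $\psi_\lambda\geq1/K$ for $0\leq\lambda\leq\mu$, and write
\[
[Z](s):=\max_{x}\max\{Z(s,x),0\}.
\]
Adding a slowly decaying term to $E_\nu$ gives the following estimate.

\begin{lemma}\label{three}
Let $0<\varepsilon\leq\nu<\mu$ and $\delta=\min\{c\varepsilon-k(\varepsilon),\,c\nu-k(\nu)\}$. Let $a$ be bounded. Suppose that $\LL Z+aZ\geq0$ and $a<\delta$ at all points of $[s',s]\times\CC$ where $Z>0$. Then
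\begin{equation}\label{3s}
[Z](\sigma)\leq K\Big([Z](s')\,e^{\varepsilon(\sigma-s')}+[Z](s)\,e^{\nu(\sigma-s)}\Big),\qquad s'\leq\sigma\leq s .
\end{equation}
If the hypotheses hold on $(-\infty,s]\times\CC$ and $\liminf_{s'\to-\infty}e^{-\varepsilon s'}[Z](s')=0$, then
\begin{equation}\label{2s}
[Z](\sigma)\leq K[Z](s)\,e^{\nu(\sigma-s)},\qquad\sigma\leq s .
\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$ put
\[
\Phi=K[Z](s')e^{-\varepsilon s'}E_\varepsilon+\big(K[Z](s)e^{-\nu s}+\eta\big)E_\nu .
\]
Then $\Phi>0$, $\LL\Phi\leq-\delta\Phi$, and $\Phi>Z$ on the two end slices. Suppose that $\beta:=\max Z/\Phi>1$. Then $W=\beta\Phi-Z\geq0$ has a zero strictly between these slices. Near each zero of $W$ we have $Z>0$, so $\LL W+aW\leq\beta(a-\delta)\Phi<0$. This contradicts {\bf P2}. Thus $Z\leq\Phi$, and (\ref{3s}) follows as $\eta\to0$. Letting $s'\to-\infty$ along a suitable sequence gives (\ref{2s}).
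\end{proof}

\begin{definition}
A \emph{tail solution} is a periodic solution $W$ of (\ref{lin}) on some set $s\leq s_0$, with $a\to0$ uniformly as $s\to-\infty$. It is \emph{steep} if $W=O(e^{\varepsilon s})$ at $-\infty$ for some $\varepsilon>0$. A positive tail solution is \emph{flat} if, as $s\to-\infty$ and uniformly in $x$,
\[
e^{-\varepsilon s}W\to\infty\ \text{ for all }\varepsilon>0,\qquad W/\bar W(s)\to1,\qquad DW/\bar W(s)\to0 .
\]
\end{definition}

Under (\ref{deg}), each front, its derivative in $s$, and the difference of two fronts with the same speed are tail solutions.

\begin{lemma}\label{dich}
A positive tail solution $W$ is either steep or flat. If it is steep, then for each $\nu\in(0,\mu)$ there is $s_\nu$ such that $[W](\sigma)\leq K[W](s)e^{\nu(\sigma-s)}$ for $\sigma\leq s\leq s_\nu$.
\end{lemma}

\begin{proof}
\underline{Case I}: $\liminf_{s\to-\infty}e^{-\varepsilon s}[W](s)=0$ for some $\varepsilon>0$. Given $\nu$, we may assume that $\varepsilon\leq\nu$. Choose $s_\nu$ so that $a<\delta$ for $s\leq s_\nu$, and apply (\ref{2s}). This gives the stated estimate, so $W$ is steep. Every steep $W$ falls under this case.

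\underline{Case II}: otherwise $e^{-\varepsilon s}[W](s)\to\infty$ for every $\varepsilon>0$. By {\bf P3}, the same holds for $\min_xW$. Take $\nu=\mu/2$ and $\varepsilon\in(0,\nu)$, and use (\ref{3s}) with a fixed, sufficiently negative $s$. The last term of (\ref{3s}) is $o([W](\sigma))$ as $\sigma\to-\infty$. Hence, for some $\sigma_\varepsilon$,
\begin{equation}\label{grow}
[W](\sigma)\leq2K[W](s')e^{\varepsilon(\sigma-s')},\qquad s'\leq\sigma\leq\sigma_\varepsilon .
\end{equation}

Let $s_n\to-\infty$. By {\bf P3} and {\bf P1}, a subsequence of $W(s_n+\cdot,\cdot)/\bar W(s_n)$ converges, with its gradient, to a positive solution $Y$ of $\LL Y=0$ on $\R\times\CC$ with $\bar Y(0)=1$. It suffices to prove that $Y$ is constant.

Since $K$ does not depend on $\varepsilon$, (\ref{grow}) gives $[Y](\sigma)\leq2K[Y](s')$ for $s'\leq\sigma$. So $Y$ is bounded on each set $s\geq s'$. Apply (\ref{3s}) with $a=0$ to $Y-\max_xY(s',\cdot)$ and to $\min_xY(s',\cdot)-Y$, and let $s\to+\infty$. We obtain
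\begin{equation}\label{mm}
\min_xY(s',\cdot)\leq Y\leq\max_xY(s',\cdot)\quad\text{for }s\geq s' .
\end{equation}
In particular, $\min_xY(s',\cdot)$ decreases to $m:=\inf Y\geq0$ as $s'\to-\infty$. By {\bf P3} applied to $Y-m$, also $\max_xY(s',\cdot)\to m$. Now (\ref{mm}) yields $Y\equiv m$.
\end{proof}

\begin{lemma}\label{nodal}
A bounded tail solution $Z$ that has a zero on every slice $s\leq s_0$ is steep.
\end{lemma}

\begin{proof}
Put $S(s)=\sup\{|Z(\sigma,x)|:\sigma\leq s,\ x\in\CC\}$. We may assume that $S>0$. We claim that there are $\beta<1$ and $s_1$ such that
\[
\max_x|Z(s,x)|\leq\beta S(s+R)\quad\text{for }s\leq s_1 .
\]
Otherwise, for some $s_n\to-\infty$, the functions $Z(s_n+\cdot,\cdot)/S(s_n+R)$ converge to a solution $Y$ of $\LL Y=0$ on $s<R$ with the following properties: $|Y|\leq1$, $|Y|=1$ at one point of the slice $0$, and $Y=0$ at another point of this slice. Then one of the functions $1\pm Y$ violates {\bf P3}.

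The claim gives $S(s)\leq\beta S(s+R)$ for $s\leq s_1$, so $S$ decays exponentially at $-\infty$.
\end{proof}

\section{Proof of Theorem \ref{uniq}}\label{suniq}

Let $U$ be the increasing front with speed $c$ given by Proposition \ref{bh}, and let $V$ be any front with the same speed. We have to show that their phase difference $h$ is constant. Suppose it is not. By Theorem \ref{phase},
\begin{equation}\label{blow}
\omega(s)\to+\infty\quad\text{as }s\to-\infty .
\end{equation}

We first show that $U$ is steep. Choose $s_0$ and $h_1,h_2$ with $h^-(s_0)<h_1<h_2<h^+(s_0)$. By Theorem \ref{phase}[{\bf A}] and the connectedness of $\CC$, the function $h$ takes both values $h_j$ on every slice $s\leq s_0$. So both differences $U(\cdot+h_j)-V$ have a zero on each of these slices, and they are steep by Lemma \ref{nodal}. Subtracting them, we find $\varepsilon>0$ such that
\[
U(s+h_2,x)-U(s+h_1,x)=O(e^{\varepsilon s}).
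\]
Sum this relation over the points $s-j(h_2-h_1)$, $j\geq0$. Since $U(-\infty,\cdot)=0$, we get $U=O(e^{\varepsilon s})$.

Next, put $s^\pm=s+h^\pm(s)$ and choose $x^\pm$ with $V(s,x^\pm)=U(s^\pm,x^\pm)$. Since $V(s,\cdot)\to0$ uniformly, $s^+\to-\infty$ as $s\to-\infty$. Applying {\bf P3} to $U$ and to $V$, we obtain
\begin{equation}\label{plateau}
[U](s^+)\leq HV(s,x^+)\leq H^2V(s,x^-)\leq H^2[U](s^-).
\end{equation}
On the other hand, Lemma \ref{dich} with $\nu=\mu/2$ gives
\[
[U](s^-)\leq K[U](s^+)e^{-\nu\omega(s)}
\]
for all sufficiently negative $s$. Hence $e^{\nu\omega(s)}\leq KH^2$, which contradicts (\ref{blow}). \hfill$\square$

\begin{remark}
The same approach applies when $f_u(\cdot,0)\not\equiv0$, and Section \ref{sreg} is then unnecessary. By (\ref{blow}), (\ref{plateau}) and {\bf P3}, the front $U$ varies by a bounded factor on the arbitrarily long bands $s^-\leq s\leq s^+$. After normalization we obtain, in the limit, an entire solution of the linearization of (\ref{eq}) at $0$ that lies between two positive constants. This is impossible, because the periodic principal eigenvalue of the linearization is positive. Thus uniqueness holds under {\bf A1}--{\bf A3} alone.
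\end{remark}

\section{Proof of Theorem \ref{tails}}\label{stails}

Let $U$ be an increasing front and $P=U_s$. Averaging (\ref{prof}) over $\CC$ and using {\bf A2}, we get
\begin{equation}\label{flux}
\big\langle cP+e\cdot ADP+(q\cdot e)P\big\rangle=\big\langle f(x,U)\big\rangle .
\end{equation}
If $P$ is flat, the left-hand side equals $(c+o(1))\bar P$ as $s\to-\infty$, because $\langle q\cdot e\rangle=0$. If $P$ is steep, then so is $U$, by integration.

As in \cite{BH,BN}, we also use the ignition cut-offs
\[
f_\theta(x,u)=\chi(u/\theta)f(x,u),\qquad 0<\theta\leq\theta_0<(1-\rho)/2 .
\]
Here $\chi$ is smooth and non-decreasing, vanishes exactly on $[0,1]$, and equals $1$ on $[2,\infty)$. Let $U_\theta$, with speed $c_\theta>0$, be the increasing front for $f_\theta$ given by Proposition \ref{bh}. For this front, the right-hand side of (\ref{flux}) vanishes near $-\infty$. Hence $\partial_sU_\theta$ is not flat, and $U_\theta$ is steep by Lemma \ref{dich}.

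The rest of the proof consists of four claims.

\medskip
\noindent\underline{Claim I}: {\it Let $g_1\leq g_2$ be two of the reactions $f$, $f_\theta$, and let $U_j$ be an increasing front for $g_j$ with speed $c_j$. If $U_1$ is steep, then $c_1\leq c_2$.}

Suppose that $c_1>c_2$, and put $Z_\tau=U_1-U_2(\cdot+\tau)$. Then
\begin{equation}\label{strict}
\LL_{c_2}Z_\tau+a_\tau Z_\tau\geq(c_1-c_2)\,\partial_sU_1>0,
\end{equation}
where $a_\tau$ is the corresponding difference quotient of $g_2$. Fix $\tau_0$ such that $Z_{\tau_0}$ is positive somewhere, and consider only $\tau\geq\tau_0$.

Where $Z_\tau>0$, both profiles lie in $(0,U_1]$. So on this set $a_\tau\to0$ as $s\to-\infty$, uniformly in $\tau$. Moreover, $[Z_\tau]\leq[U_1]$ decays exponentially. By (\ref{2s}) with small $\varepsilon=\nu$, there is $s_1$, independent of $\tau$, such that $Z_\tau\leq0$ on the slice $s_1$ implies $Z_\tau\leq0$ for $s\leq s_1$.

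Choose $s_2>s_1$ with $U_2(s_2+\tau_0,\cdot)\geq1-\rho$. By (\ref{right}), $Z_\tau\leq0$ on the slice $s_2$ implies $Z_\tau\leq0$ for $s\geq s_2$.

Therefore $Z_\tau\leq0$ everywhere as soon as this holds on $[s_1,s_2]\times\CC$, which is the case for large $\tau$. Let $\tau_*>\tau_0$ be the least such $\tau$. By (\ref{strict}) and {\bf P2}, $Z_{\tau_*}<0$ everywhere. So $\tau_*$ can be decreased, a contradiction.

\medskip
\noindent\underline{Claim II}: {\it The front with speed $c$ is steep if and only if $c=c^*$.}

By Claim I with $g_1=g_2=f$, a steep front has speed $c^*$. Claim I also gives $c_{\theta_0}\leq c_\theta\leq c^*$.

Fix $\nu\in(0,\mu(c_{\theta_0}))$, and then $\eta\in(0,1)$ such that
\[
f(x,u)<(c_{\theta_0}\nu-k(\nu))u\quad\text{for }0<u\leq\eta .
\]
Shift $U_\theta$ so that $[U_\theta](0)=\eta$. Since $\nu<\mu(c_\theta)$, Lemma \ref{dich} shows that $U_\theta=o(e^{\nu s})$. Hence (\ref{2s}) with $\varepsilon=\nu$ gives
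\[
U_\theta\leq K\eta e^{\nu s},\qquad s\leq0,
\]
where $K$ is chosen for the speed $c^*$ and does not depend on $\theta$.

Along a sequence $\theta\to0$ we have $c_\theta\to c_0\in[c_{\theta_0},c^*]$, and $U_\theta$ converges to a solution $U_0$ of (\ref{prof}) with speed $c_0$. This solution is non-decreasing in $s$ and steep, and $[U_0](0)=\eta$. By {\bf P3}, $0<U_0<1$. The limit $U_0(+\infty,\cdot)$ is a positive periodic steady state. Since $f\geq0$, it is constant by the strong maximum principle, and {\bf A3} forces it to equal $1$.

Thus $U_0$ is a steep front, and $c_0=c^*$ by Proposition \ref{bh}. By Theorem \ref{uniq}, it is the only front with this speed, up to a shift.

\medskip
\noindent\underline{Claim III}: {\it Assertion (i) holds.}

Let $c=c^*$. We have $\LL U+aU=0$ with $0\leq a=f(x,U)/U\leq CU^\alpha$. By Claim II and Lemma \ref{dich}, $a=O(e^{2\gamma s})$ for some $\gamma>0$.

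Put $B(s)=\min_xU/E_\mu$. For fixed $s$, the function $Z=B(s)E_\mu-U$ satisfies $\LL Z\geq0$, is non-positive on the slice $s$, and is bounded above by a multiple of $E_\mu$. By (\ref{2s}), $Z\leq0$ to the left of this slice. Hence $B(\cdot)$ is non-increasing.

Next, since $k(\mu+\gamma)>c(\mu+\gamma)$, the function $\Phi=E_\mu-E_{\mu+\gamma}$ is positive and satisfies $\LL\Phi+a\Phi\leq0$ for $s\leq s_1$, if $s_1$ is sufficiently negative. Applying (\ref{2s}) to $U-\beta\Phi$ with a large $\beta$, we find that $U\leq\beta E_\mu$ for $s\leq s_1$. Therefore $B(s)\to B\in(0,\infty)$ as $s\to-\infty$.

Every limit $Y$ of $e^{-\mu s_n}U(s_n+\cdot,\cdot)$, $s_n\to-\infty$, solves $\LL Y=0$ and satisfies $\min_xY/E_\mu=B$ on each slice. By {\bf P3}, $Y-BE_\mu\equiv0$. This proves (i).

\medskip
\noindent\underline{Claim IV}: {\it Assertion (ii) holds.}

Let $c>c^*$. By Claim II and Lemma \ref{dich}, both $U$ and $P$ are flat. So $U\sim\bar U$, $P\sim\bar P=\bar U'$, and (\ref{flux}) gives
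\begin{equation}\label{fl}
\langle f(x,U)\rangle=(c+o(1))\bar P .
\end{equation}
It remains to replace $U$ by $\bar U$ on the left. The relation $U\sim\bar U$ is not enough for this, as the Arrhenius reaction shows. We need the sharper bound
\begin{equation}\label{l1}
\langle|U-\bar U|\rangle=O(\bar P).
\end{equation}

Fix $s$, multiply (\ref{prof}) by $\varphi\in C^1(\CC)$ and average. Since $DU=\nabla U-eP$, we obtain
\[
\big\langle\nabla\varphi\cdot A\nabla U+Uq\cdot\nabla\varphi\big\rangle
=\big\langle P\,\nabla\varphi\cdot Ae-\varphi\,\big(cP+e\cdot ADP+(q\cdot e)P\big)+\varphi f(x,U)\big\rangle .
\]
The right-hand side is $O(\|\varphi\|_{C^1}\bar P)$, by the flatness of $P$, by (\ref{fl}), and because $f\geq0$.

Let $g=\operatorname{sign}(U-\bar U)$ on the slice $s$, and let $\varphi$ be the periodic solution with zero mean of
\[
-\nabla\cdot(A\nabla\varphi)+q\cdot\nabla\varphi=g-\bar g,\qquad\mathbf n\cdot A\nabla\varphi=0 .
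\]
It exists by the Fredholm alternative and {\bf A2}. By elliptic $L^p$ estimates, $\|\varphi\|_{C^1}$ is bounded independently of $s$. For this $\varphi$ the left-hand side above equals $\langle U(g-\bar g)\rangle=\langle|U-\bar U|\rangle$. This proves (\ref{l1}).

By (\ref{deg}) and (\ref{l1}), $\langle f(x,U)\rangle-\bar f(\bar U)=o(\bar P)$. Together with (\ref{fl}), this gives $c\bar U'\sim\bar f(\bar U)$. The last relation in (\ref{slow}) follows by integration. \hfill$\square$

\section{Proof of Theorem \ref{stab}}\label{sstab}

Let $V$ be the front with speed $c^*$. It is a nonlinear regular super-solution for the speed $c$: it is steep, and
\[
\LL_cV+f(x,V)=-(c-c^*)V_s<0 .
\]
As in \cite{TPT}, we add a slow tail to it, which in our case is $U$ itself. The final step, which identifies the limits of the solution by sliding, follows the scheme of \cite{HR}.

Throughout, $s=ct-x\cdot e$, and $f$ is extended by zero for $u\geq1$. Fix $\eta\in(0,1/2)$. By (\ref{data}) and {\bf P3} for $U_s$, there is $s_\eta$ such that
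\begin{equation}\label{init}
U(s-\eta,x)\leq u_0(x)\leq U(s+\eta,x)\qquad\text{for }t=0,\ s\leq s_\eta .
\end{equation}

\noindent\underline{Step I: an upper barrier.} Put
\[
u^+=\tilde U+\tilde V,\qquad \tilde U=U(s+\eta,x),\quad\tilde V=V(s+\sigma,x).
\]
Then
\begin{equation}\label{sum}
\LL_cu^++f(x,u^+)=-(c-c^*)\tilde V_s+f(x,\tilde U+\tilde V)-f(x,\tilde U)-f(x,\tilde V).
\end{equation}
Choose $s_\rho$ with $V(s_\rho,\cdot)\geq1-\rho$. For $s+\sigma\geq s_\rho$, the right-hand side is negative by {\bf A3}.

On $(-\infty,s_\rho]\times\CC$ we have $\sup V<1$ and $V_s\geq\kappa_0V$ for some $\kappa_0>0$. Near $-\infty$, the latter bound follows from Theorem \ref{tails}(i) and the inequality $V(s+1,x)-V(s,x)\leq CV_s(s,x)$, which is given by {\bf P3}. Moreover, $\tilde U\to0$ uniformly on the set $s+\sigma\leq s_\rho$ as $\sigma\to+\infty$. For large $\sigma$ we thus have $\tilde U+\tilde V\leq1$ on this set, and
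\[
f(x,\tilde U+\tilde V)-f(x,\tilde U)-f(x,\tilde V)=\int_0^{\tilde V}\big(f_u(x,\tilde U+r)-f_u(x,r)\big)\,dr\leq C\tilde U^\alpha\tilde V .
\]
Hence (\ref{sum}) is negative everywhere if $\sigma$ is large.

Increasing $\sigma$ further, we get $u^+\geq1$ for $s\geq s_\eta$. Together with (\ref{init}), this gives $u^+\geq u_0$ at $t=0$. By comparison, $u\leq u^+$ for all $t\geq0$.

\medskip
\noindent\underline{Step II: a lower barrier.} Put $\nu=\mu(c)/2$ and
\[
u^-=U(s-\eta,x)-\beta E_\nu(s,x).
\]
Choose $s_1\leq s_\eta$ such that $|f_u|<c\nu-k(\nu)$ for $0\leq u\leq[U](s_1)$. Then choose $\beta$ so large that $u^-<0$ for $s\geq s_1$. Where $u^->0$, we have
\[
\LL_cu^-+f(x,u^-)=\beta(c\nu-k(\nu))E_\nu+f(x,u^-)-f(x,U(s-\eta,x))\geq0 .
\]
By (\ref{init}) and comparison, $u\geq\max\{u^-,0\}$ for all $t\geq0$.

By Theorem \ref{tails}, both $\tilde V$ and $E_\nu$ are $o(U_s)$ as $s\to-\infty$. So the two barriers and {\bf P3} provide $s'_\eta$ such that
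\begin{equation}\label{trap}
U(s-2\eta,x)\leq u(t,x)\leq U(s+2\eta,x)\qquad\text{for }t\geq0,\ s\leq s'_\eta .
\end{equation}

\noindent\underline{Step III: the region behind the front.} Put $s'=s'_{1/4}$. The datum $u_0$ is bounded away from $0$ on a half-space. By the strong maximum principle and the periodicity of the medium, $u(1,\cdot)$ is bounded away from $0$ on $\{s\geq s'\}$. By (\ref{trap}), $u$ is also bounded away from $0$ on $\{s=s'\}$. Constants are sub-solutions, so $u\geq m_0>0$ for $t\geq1$, $s\geq s'$.

Consider a limit of time and lattice translates of $u$ around points with $t\to\infty$ and $s\to+\infty$. It is an entire solution of (\ref{eq}) with values in $[m_0,1]$. After passing to a further limit of translates, its infimum $m$ is attained. The strong maximum principle then gives $f(\cdot,m)\equiv0$, so $m=1$. Therefore
\begin{equation}\label{one}
u(t,x)\to1\quad\text{uniformly as }\min\{t,s\}\to+\infty .
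\end{equation}

\noindent\underline{Step IV: conclusion.} Suppose that
\[
|u(t_n,x_n)-U(ct_n-x_n\cdot e,x_n)|\geq\varepsilon_0>0
\]
for some $t_n\to\infty$. By (\ref{trap}) and (\ref{one}), the numbers $ct_n-x_n\cdot e$ are bounded. Choose $\ell_n\in\Lambda$ with $x_n-\ell_n$ bounded. Then $\ell_n\cdot e/c=t_n+O(1)$.

A subsequence of $u(t+\ell_n\cdot e/c,\,x+\ell_n)$ converges locally uniformly to an entire solution of (\ref{eq}), which we write as $Y(s,x)$. By construction, $Y\not\equiv U$. By (\ref{one}), $Y(+\infty,\cdot)=1$ uniformly. Also, $Y$ satisfies the inequalities (\ref{trap}) for $s\leq s'_\eta$, for every $\eta\in(0,1/2)$.

Lemma \ref{half} extends these inequalities to all $s\in\R$. Letting $\eta\to0$, we obtain $Y\equiv U$, a contradiction. \hfill$\square$

\end{document}
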